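\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Straight-line Drawings of 1-Planar Graphs\\ on Grids of Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{1-Planar Graphs on Grids of Polynomial Size}
\institute{}
\maketitle

\begin{abstract}
The 1-planar graphs, which can be drawn with at most one crossing per edge, have geometric thickness at most two. The known drawings use coordinates with $O(n\log n)$ digits, and Brandenburg asked whether a grid of polynomial size suffices. We show that it does, while keeping the property that all edges crossing a given edge have a common vertex if there are more than two of them. For triconnected graphs the grid has size $O(n)\times O(n)$. Moreover, every graph with a straight-line 1-planar drawing has such a drawing on a grid of polynomial size, and here area $\Omega(n^3)$ can be necessary.
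\end{abstract}

\section{Introduction}

Every planar graph has a planar straight-line drawing \cite{fary}, and a grid of size $O(n)\times O(n)$ suffices \cite{fpp,schnyder}. The situation is different for \emph{1-planar} drawings, in which each edge has at most one crossing. By a theorem of Thomassen \cite{thomassen}, such a drawing can be straightened exactly if it avoids the so-called B- and W-configurations. Some 1-planar graphs have no straight-line 1-planar drawing at all \cite{didimo}. Hong et al.~\cite{help} showed that straightening a given embedding may require exponential area. Changes of the embedding were studied by Hong and Nagamochi \cite{hn}, and the recognition problem by Firbas \cite{firbas}. For triconnected graphs, Alam et al.~\cite{abk} obtained quadratic area at the price of one edge that is not straight.

A straight-line drawing is \emph{biplanar} if its edges can be colored red and black so that crossing edges have different colors. The graphs with such a drawing are those of \emph{geometric thickness} at most two. A drawing is \emph{tri-fan-crossing} if, for every edge with at least three crossings, the edges crossing it have a common vertex. Brandenburg \cite{b} proved that every 1-planar graph has a straight-line drawing with both properties. His coordinates have $O(n\log n)$ digits, and for triconnected graphs his grid has size $O(n^5)\times O(n^2)$. His first open problem asks for straight-line biplanar drawings on a grid of polynomial size. Later work treats the geometric thickness of $k$-planar graphs \cite{foerster}, but we know of no progress on the grid size.

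We solve this problem. Theorem~\ref{thm:main} reduces the number of digits to $O(\log n)$ and retains both properties. It also shows that the exponential lower bound of \cite{help} disappears if the embedding may be changed. The degree of our polynomial is a large constant, which we have not optimized. For triconnected graphs we obtain quadratic area (Theorem~\ref{thm:tri}). For straight-line 1-planar drawings in general, quadratic area is impossible (Theorem~\ref{thm:lower}).

We adopt two ideas from \cite{b}: a component at a separation pair is drawn in a triangle next to the edge joining the pair, and a W-configuration is resolved by a red edge that crosses a fan. Flips of components are used as in \cite{abk}. The new ingredient is that a component which contains almost all vertices receives almost all of the area. The losses then telescope along heavy paths in the sense of Sleator and Tarjan \cite{st}.

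Section~\ref{sect:prelim} describes the decomposition and recalls convex drawings. The drawings are constructed in Section~\ref{sect:main}, and the lower bound is proved in Section~\ref{sect:lower}.

\section{Preliminaries}\label{sect:prelim}

The input is a simple graph $G$ with $n\ge3$ vertices and a 1-planar drawing in which adjacent edges do not cross. As in \cite{b}, arithmetic operations have unit cost; this includes rounding.

We use barycentric coordinates $p_1,p_2,p_3$ in a \emph{reference triangle} of area one. The signed area $[xyz]$ of a triangle is the determinant of its coordinates. A triangle in the part $p_i\le\lambda$ of the reference triangle has area at most $\lambda$. This gives:
\begin{itemize}
\item[(N)] A triangle of area at least $1-\delta>1/2$ in the reference triangle has, for each $i$, a corner with $p_i\ge1-\delta$. These three corners are distinct.
\end{itemize}

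A \emph{piece} is a simple triconnected plane graph whose faces are triangles and quadrangles. Each quadrangle has two \emph{diagonals}, which are not counted as edges of the piece. We use the following standard criterion.
\begin{itemize}
\item[(P)] A connected plane multigraph with at least four vertices, whose faces are bounded by cycles of length at least three, is simple and triconnected if and only if any two faces meet in nothing, a vertex, or an edge.
\end{itemize}
In particular, the ends of a diagonal are nonadjacent and share only one face.

A \emph{piece tree} is a rooted tree of pieces, each with a \emph{base} edge. Every child is glued along its base to an edge of its parent, possibly to the base of the parent. We require that each edge of a piece carries at most one child, that at most one edge of each triangular face carries a child, and that the root has a triangular face at its base. The graph of the tree consists of all edges and diagonals. A \emph{W-piece} is a piece in which both faces at the base are quadrangles. The following is a variant of the decompositions in \cite{abk,b}.

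\begin{lemma}\label{lem:tree}
A piece tree with $O(n)$ vertices whose graph contains $G$ can be computed in linear time. If the given drawing is straight-line, then there is no W-piece. If $G$ is triconnected, then it is contained in one piece with its diagonals.
\end{lemma}

\begin{proof}
Surround each pair of crossing edges closely by a quadrangle of four new uncrossed edges on the same vertices, allowing parallel edges. While a crossed edge is parallel to an uncrossed one, delete it. Remove the remaining crossing pairs and mark their quadrangles. Connect different components by edges. Into each unmarked face insert a vertex and join it to all corners of the face. Now all faces are bounded by cycles of length three or four, and the outer face is a triangle. No diagonal is parallel to an edge or to another diagonal.

If $x$ and $y$ are joined by $k\ge2$ edges, cut the sphere along them into $k$ lunes, and close each lune by identifying its two boundary edges. Repeat this until all parts are simple. Each face survives in one part. If two faces of a part share two vertices, then these are not the ends of a diagonal, so the faces share the edge between them. By (P), each part is a piece or a triangle. Insert a vertex of degree three into every triangular face. Then all parts are pieces, and each triangular face has only one old edge.

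Take the part containing the former outer face as the root, with an edge of this face as its base. If several pieces hang at the same edge, attach each but the first to the base of the preceding one. This is a piece tree. All steps take linear time, since parallel edges are found by bucket sorting.

Suppose that the given drawing is straight-line and that there is a W-piece with base $xy$. It lies in a bounded lune. Let $o,o'$ be the crossing points in its two faces at $xy$. The edges through $o$ and $o'$ continue into the interior of the simple quadrilateral $(x,o,y,o')$. So this quadrilateral has two reflex angles, which is impossible.

If $G$ is triconnected, then at each cut all vertices of $G-\{x,y\}$ lie in one lune. This gives the last claim. \qed
\end{proof}

Let $H$ be a piece with outer triangle $(a_1,a_2,a_3)$, and place its vertices so that this triangle is positively oriented. A \emph{corner triangle} consists of three vertices of an inner face in counterclockwise order, and its area is taken with sign. If all these areas are positive, then the drawing is planar with strictly convex faces, because a generic point of the outer triangle is covered exactly once. We then call the drawing \emph{convex}. By the theorem of Tutte and Floater \cite{tutte,floater,ggt}, the drawing is convex if every inner vertex is a convex combination of all its neighbors with positive coefficients. We need the limit version.
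\begin{itemize}
\item[(T)] If every inner vertex is a convex combination of neighbors whose positions differ from its own, then all corner triangles have nonnegative area.
\end{itemize}
Indeed, no nonempty set of inner vertices is closed under passing to these neighbors, since it has an extreme point. So the linear system for the positions is nonsingular, and (T) follows by perturbing its coefficients.

We recall \emph{Schnyder woods} of triconnected plane graphs \cite{dtv,felsner,fbook}. Every inner vertex $w$ of $H$ has one outgoing edge of each color $1,2,3$. Following color $i$ gives a path from $w$ to $a_i$. The three paths meet only in $w$ and partition the inner faces into regions $R_1(w),R_2(w),R_3(w)$, where $R_i(w)$ is opposite to $a_i$. The region $R_i(a_i)$ consists of all inner faces. A face has \emph{label $i$ at $w$} if it belongs to $R_i(w)$. The following holds.
\begin{itemize}
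\item[(S1)] If $w\to w'$ has color $i$, then $R_i(w)\subsetneq R_i(w')$ and $R_j(w')\subseteq R_j(w)$ for $j\ne i$. So along this edge a label can only change to $i$.
\item[(S2)] The labels of an inner face $F$ at its own vertices form three nonempty intervals. If $w,w'$ are on $F$ and $F$ has label $i$ at $w$, then $R_i(w')\subseteq R_i(w)$.
\item[(S3)] A quadrangle thus has one \emph{special} edge $xz$ with equal labels at its ends. Both ends are inner vertices, and the edge is directed both ways. The color of $z\to x$ is the label at the other neighbor of $x$ on the quadrangle, and symmetrically for $x\to z$.
\end{itemize}

Give the inner faces weights $\omega(F)>0$, as in \cite{fz}, and choose \emph{margins} $\mu_1,\mu_2,\mu_3\ge0$, so that weights and margins sum to one. Place each inner vertex $w$ at
\[ p_i(w)=\mu_i+\omega(R_i(w)). \]
A wood and these sums are computed in linear time, as in face counting \cite{dtv,bfm}. A position of $a_i$ is \emph{admissible} if $p_j(a_i)\le\mu_j$ for both $j\ne i$.

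\begin{lemma}\label{lem:schnyder}
For all admissible positions of the outer vertices the drawing is convex. If an inner face $F$ and all inner faces adjacent to it have weight at least $\rho$, then each corner triangle of $F$ has area at least $\rho^2$.
\end{lemma}

\begin{proof}
By (S1), every inner vertex satisfies the \emph{wedge condition}: its outgoing edge of color $i$ has positive length, and neither of the two coordinates other than $p_i$ increases along it. A function $\sum\gamma_jp_j$ does not decrease along the edge whose color maximizes $\gamma_j$. Hence the vertex is in the convex hull of its three out-neighbors, and (T) applies. It remains to bound the absolute values of the areas.

For $w$ on $F$ let $g_i(w)=\max_F p_i-p_i(w)$. The sum $S=g_1+g_2+g_3$ is constant. By (S2), $g_i(w)=0$ if $F$ has label $i$ at $w$, and $g_i(w)\ge\rho$ otherwise. Vertices $x,y,z$ with labels $1,2,3$ therefore span the area
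\[ \bigl(g_2(x)g_3(y)g_1(z)+g_3(x)g_1(y)g_2(z)\bigr)/S\ \ge\ \rho^2 . \]
Any other corner triangle contains the special edge, say with label $1$. Its ends have the same $p_1$, which exceeds that of the third vertex by at least $\rho$. By (S3), the other face at this edge has label $2$ at one end and label $3$ at the other. By (S1), the ends differ in $p_2$ by at least $\rho$. So the area is at least $\rho^2$. \qed
\end{proof}

\section{Straight-line Biplanar Grid Drawings of 1-Planar Graphs}\label{sect:main}

We first draw a single piece so that there is room next to each edge, and almost all of the room is next to one distinguished edge. Lemma~\ref{lem:triangle} treats an outer triangle and Lemma~\ref{lem:quad} an outer quadrangle. Then we compose these drawings along the piece tree and round to the grid.

A \emph{demand} for a piece consists of a distinguished edge $e^*$, a number $\theta$, and numbers $d_e>0$ for all edges with $\sum d_e\le\theta$. Throughout, $\theta$ is below a sufficiently small absolute constant, and all constants in the $O$-notation are absolute.

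\begin{lemma}\label{lem:triangle}
Let $H$ be a piece with outer triangle $(a_1,a_2,a_3)$ and a demand. There are an inner face $F^*$ at $e^*$ and positions of the inner vertices, with all coordinates in $[\theta^2,1-\theta]$, such that the following holds whenever $0\le p_j(a_i)\le\theta^2$ for all $j\ne i$.
\begin{enumerate}
\item[(a)] If $e$ is an edge of an inner face, then the corner triangles of this face have area at least $d_e^6$.
\item[(b)] The corner triangles of $F^*$ that contain $e^*$ have area at least $1-36\theta$.
\end{enumerate}
If $e^*$ has an outer end, then any inner face at $e^*$ can be prescribed as $F^*$.
\end{lemma}

\begin{proof}
Fix a Schnyder wood and an inner face $F^*$ at $e^*$ for which $e^*$ is not special. As seen above, no edge is special for both of its faces. An edge with an outer end is never special.

We say that $F^*$ is \emph{skew} if it is a quadrangle $(x,y,z',z)$ with $e^*=xy$ and special edge $xz$. In this case rename the colors so that its labels at $x,y,z',z$ are $1,2,3,1$, and let $F'$ be the other face at $xz$.

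Give each inner face $F$ the weight $\frac{\theta}{8}\sum d_e$, where $e$ ranges over the edges of $F$ and of the inner faces adjacent to $F$. These weights sum to at most $\theta^2$. Use the margins $(\theta,\theta^2,\theta)$. If $F^*$ is skew, add $\theta$ to the weight of $F'$. Add the remainder, which is at least $1-3\theta-2\theta^2$, to the weight of $F^*$. By Lemma~\ref{lem:schnyder}, the areas in (a) are at least $(\theta d_e/8)^2$. A vertex at which $F^*$ has label $i$ satisfies $p_i\ge1-4\theta$.

By diagonal dominance, three points of the reference triangle with $p_1$, $p_2$ and $p_3$, respectively, at least $1-6\theta$ span an area of at least $(1-12\theta)^3\ge1-36\theta$. So we are done unless $F^*$ is skew. In that case we move $z$ close to the third corner.

Let $Z$ be the set of vertices at which $F^*$ has label $1$ and $F'$ has label $3$. It consists of inner vertices. By (S3), it contains $z$ and none of $x,y,z'$. On $Z$ we have $p_2\le2\theta^2$ and $2\theta\le p_3\le2\theta+\theta^2$. Define an auxiliary drawing by keeping $p_2$ and replacing $p_3$ by
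\[ q=1-5\theta+(p_3-2\theta)/\theta\ \in\ [1-5\theta,\,1-4\theta] \]
on $Z$, with $q=p_3$ elsewhere. We claim that (T) applies to it. Note that $q\ge1-2\theta$ at every vertex at which both $F^*$ and $F'$ have label $3$.

A vertex $w\notin Z$ still satisfies the wedge condition. To see this, consider an edge $w\to w'$ with $w'\in Z$. If it has color $3$, then increasing the third coordinate of $w'$ does no harm. It does not have color $2$, by (S1). If it has color $1$, then at $w$ the label of $F'$ is $3$ and that of $F^*$ is $2$ or $3$. Label $2$ would put $xz$ on the path of color $1$ from $w$, contrary to (S3). So both labels are $3$, and $q(w')<q(w)$, as required.

A vertex $w\in Z$ satisfies the wedge condition in the affine coordinates $(-p_2-\theta q,\ p_2,\ \theta q)$. On $Z$ these differ from the old coordinates by constants. So consider an edge $w\to w'$ with $w'\notin Z$, and let $\Delta$ denote increments along it.
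\begin{itemize}
\item For color $1$ we have $\Delta p_2\le0$ and $\Delta q<0$.
\item For color $2$, one of $F^*,F'$ gets label $2$. So $\Delta p_2\ge\theta$ and $-1\le\Delta q<0$.
\item For color $3$, both faces have label $3$ at $w'$. So $\Delta q\ge2\theta$ and $-2\theta^2\le\Delta p_2\le0$.
\end{itemize}
In the last two cases $\Delta p_2+\theta\Delta q\ge0$. This proves the claim.

The final drawing keeps $p_2$ and has the third coordinate $(1-\theta)q+\theta p_3$. With $p_2$ fixed, areas are linear in the third coordinates, a fact familiar from unidirectional morphs \cite{morph}. So every corner triangle retains at least $\theta$ times its original area, and $\theta(\theta d_e/8)^2\ge d_e^6$. The vertex $z$ now has $p_3\ge1-6\theta$, which gives (b). Finally, all inner vertices still satisfy $p_1,p_3\ge\theta$ and $p_2\ge\theta^2$. \qed
\end{proof}

Next let $H$ be a piece with outer quadrangle $(u,b,t,c)$. We will place $t$ close to $c$ inside the triangle $(u,b,c)$. The vertices that are trapped below the edge $ct$ need a separate treatment.

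Consider the vertices $s\notin\{c,t\}$ that share an inner face with $c$ and an inner face with $t$. The inner face at $ct$ contains such a vertex, and $u$ and $b$ do not qualify, by (P). Each of $sc$ and $st$ is an edge or a diagonal. Choose $s$ so that $sc$ comes first in the rotation at $c$, going from $cu$ through the interior to $ct$. The \emph{pocket} $C(c)$ is the set of vertices strictly inside the triangle $T=(s,t,c)$. By triconnectivity, the neighbors of each component of $C(c)$ are exactly $s$, $t$ and $c$.

Let $H^+$ be $H$ with $sc$ and $st$ added as edges where necessary. Let $I$ be the part of $H^+$ bounded by $T$, which is $T$ itself or a piece. Let $J$ arise from $H^+-C(c)$ by contracting $ct$ to a vertex $\hat c$ and identifying $sc$ with $st$.

Then $J$ is a piece with outer triangle $(u,b,\hat c)$. Indeed, no inner face of $H^+$ outside $T$ contains both $c$ and $t$. If one such face contains $c$ and another contains $t$, then they can only have $s$ in common, by the choice of $s$, and then they share the edge $s\hat c$ in $J$. No inner face contains $u$ and $t$, or $b$ and $c$. So (P) carries over from $H^+$ to $J$.

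\begin{lemma}\label{lem:quad}
Let $H$ have a demand in which $e^*$ has no end in $C(c)$ and is none of $uc$, $ct$, $tb$. Put $u,b,c$ at the corners $1,2,3$ of the reference triangle and $t$ at $(\varepsilon^2,\varepsilon,1-\varepsilon-\varepsilon^2)$, where $\varepsilon=\theta^7$. This extends to a convex drawing of $H+bc$ with the following properties.
\begin{enumerate}
\item[(a)] If $e$ is an edge of an inner face of $H$, then the corner triangles of this face have area at least $d_e^{O(1)}$.
\item[(b)] For some inner face $F^*$ of $H$ at $e^*$, the corner triangles containing $e^*$ have area at least $1-72\theta$.
\item[(c)] All vertices except $u,t,c$ have $p_2\ge\theta^4$, and all except $b$ have $p_2\le1-\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A quadrangle of $H$ is \emph{split} if it has a diagonal $sr$ with $r\in\{c,t\}$. It consists of an outer half $(s,f,r)$, which is a face of $J$, and an inner half $(s,g,r)$. Either $g\in C(c)$, or $g$ is the vertex of $\{c,t\}$ other than $r$.

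In $I$ and $J$ we use the demand $\theta/3$ for $sc$, $st$ and $s\hat c$, and $d_e/3$ for every other edge $e$. Apply Lemma~\ref{lem:triangle} to $J$ and $e^*$. If $e^*$ is incident to $c$ or $t$, prescribe as $F^*$ a face of $H$ at $e^*$ that lies outside $T$ and is not split. For a side of $T$ the face outside $T$ will do. Otherwise $e^*$ is an inner edge, and at most one of its two faces is split. The bounds of Lemma~\ref{lem:triangle} hold with either $c$ or $t$ in the role of $\hat c$, so they hold for all inner faces of $H^+$ outside $T$. Moreover,
\begin{equation}\label{eq:thin}
[wtc]=\varepsilon p_1(w)-\varepsilon^2p_2(w)\ge\varepsilon\theta^2/2
\end{equation}
if $w=u$ or $w$ is an inner vertex of $J$. In particular, $T$ has area at least $\theta^{O(1)}$.

If $C(c)\ne\emptyset$, draw $I$ by Lemma~\ref{lem:triangle} with $T$ as its reference triangle. If $F^*$ is an outer half $(s,f,r)$, then distinguish the edge $sr$ of $I$, and otherwise any edge. Now (c) holds, and (a) holds for all faces that are not split.

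Consider a split quadrangle. Both halves have area at least $\theta^{O(1)}$; let $A$ be the area of the outer half. Write $g=\lambda_ss+\lambda_tt+\lambda_cc$, and let $\lambda'$ be the coefficient of the vertex of $\{c,t\}$ other than $r$. Then $\lambda'\ge\theta^2$. The corner triangles on $\{s,f,g\}$ and $\{f,r,g\}$ have the areas
\begin{equation}\label{eq:split}
\lambda_t\,|[sft]|+\lambda_c\,|[sfc]| \qquad\text{and}\qquad \lambda_sA+\lambda'[ftc],
\end{equation}
respectively, since $[sft]$ and $[sfc]$ have the same sign. The first area is at least $\theta^{O(1)}$. So is the second if $f\ne b$, by (\ref{eq:thin}). If $f=b$, then $r=t$ and $g\in C(c)$, because $b$ and $c$ share no inner face. Then $\lambda_s\ge\theta^2$, $A\ge\theta^2/2$ and $[btc]=-\varepsilon^2$, so the second area is at least $\theta^4/4$. This proves (a). The new face $(b,c,t)$ has area $\varepsilon^2$, so the drawing is convex.

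Property (b) is clear unless $F^*$ is an outer half. Then $e^*=sf$, and we replace $F^*$ by the whole quadrangle. The inner half covers the fraction $\lambda'$ of $T$, so $\lambda'\ge1-36\theta$. Now (b) follows from (\ref{eq:split}). \qed
\end{proof}

Exchanging the roles of $b$ and $c$ defines a second pocket $C(b)$.

\begin{lemma}\label{lem:pockets}
No edge of $H$ meets both $C(c)\cup\{c\}$ and $C(b)\cup\{b\}$.
\end{lemma}

\begin{proof}
The vertex $b$ is neither in nor adjacent to $C(c)\cup\{c\}$, and symmetrically for $c$. So a counterexample gives $x\in C(c)$ and $y\in C(b)$ that are equal or adjacent. There is a walk $Q$ from $c$ through $C(c)$ to $x$, on to $y$, and through $C(b)$ to $b$. After $x$ it must leave $C(c)$, which is only possible at $s$. Hence $s\in C(b)$. Symmetrically, the vertex that defines $C(b)$ lies in $C(c)$. So $C(b)\cup C(c)$ has no outside neighbors other than $b,c,t$. A path from $u$ to $t$ in the connected graph $H-\{b,c\}$ is therefore disjoint from $Q$. This contradicts the order $u,b,t,c$ on the outer face. \qed
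\end{proof}

We now draw a piece tree from the root downwards. A piece $X$ with base $uv$ receives a \emph{frame}, which is a triangle $(u,v,a)$ that will contain its whole subtree. A frame is \emph{free} or \emph{fenced}. A \emph{fence} at $v$ consists of an affine function $\ell$ and a number $h>0$ with
\[ \ell(v)=-1,\qquad \ell(u)\ge h,\qquad \ell(a)\ge h . \]
We will ensure that $\ell\ge0$ on all vertices of the subtree except $v$. This keeps them behind a red edge that cuts off the corner $v$. The root receives a fixed free frame of area one. Let $\theta_0$ be a small constant, which is chosen in Lemma~\ref{lem:area}.

\medskip\noindent\emph{Step 1: the demand.}
Let $N$ be the number of vertices of the subtree of $X$ other than $u$ and $v$. Let $N_e$ be the corresponding number for the child at $e$, or $0$ if there is none. Choose $e^*$ with $N_{e^*}$ maximal, and put
\[ \theta=\theta_0\frac{N-N_{e^*}}{N},\qquad d_{e^*}=\frac{\theta_0}{4N},\qquad d_e=\theta_0\frac{N_e+1}{4N}\quad(e\ne e^*). \]
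This is a demand, since a piece with $m+2$ vertices has at most $3m$ edges.

\medskip\noindent\emph{Step 2: the reference drawing.}
The outer face of $X$ will be a face at $uv$. For a W-piece we denote it by $(u,v,t,t')$. The two choices for it have only $uv$ in common.
\begin{enumerate}
\item If $X$ is not a W-piece, choose a triangular outer face and apply Lemma~\ref{lem:triangle}, with the outer vertices at the corners and $v$ at corner $2$.
\item If $X$ is a W-piece with a free frame, choose the outer face so that $e^*$ is none of $vt,tt',t'u$. By Lemma~\ref{lem:pockets}, we can write $\{b,c\}=\{v,t'\}$ so that $e^*$ misses $C(c)\cup\{c\}$. Apply Lemma~\ref{lem:quad}.
\item Suppose that $X$ is a W-piece with a fenced frame, and that $e^*$ is incident to $v$ or joins the two possible vertices $t'$. Choose the outer face as in Case~2 and put $b=v$ and $c=t'$. The pocket contains no neighbor of $u$ or $v$, so Lemma~\ref{lem:quad} applies.
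\item For any other W-piece with a fenced frame, choose the outer face so that $e^*$ is not incident to $t'$, and put $b=v$ and $c=t'$. Reset $\theta=\theta_0$ and $d_{e^*}=\theta_0(N_{e^*}+1)/(4N)$. Apply Lemma~\ref{lem:quad} with $uv$ as the distinguished edge instead of $e^*$.
\end{enumerate}
All diagonals are drawn straight. We call $ut$ the \emph{long diagonal} of a W-piece.

\medskip\noindent\emph{Step 3: the frames of the children.}
Let $e=xy$ carry a child. Choose an inner face of $X$ at $e$, namely $F^*$ if $e$ is distinguished. Let $o$ be its third vertex if it is a triangle, and the crossing point of its diagonals otherwise. The triangle $(x,y,o)$ is the \emph{host} of $e$. Its centroid is the \emph{apex} $a_e$. There are three exceptions. For the distinguished edge put $a_e=(1-2\theta)o+\theta x+\theta y$. In a W-piece, the host of $ct$ is $(c,t,b)$, and $a_{uc}$ is the centroid of $u$, $c$ and $c+\frac\varepsilon2(o-c)$.

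The hosts have disjoint interiors. A host in a quadrangle $F=(x,y,z',z)$ has area $[xyz][xyz']/\mathrm{area}(F)\ge[xyz][xyz']$. With $\eta=1-p_2$, Lemmas~\ref{lem:triangle} and~\ref{lem:quad} give the following.
\begin{itemize}
\item[(E1)] The triangle $(x,y,a_e)$ has area at least $d_e^{O(1)}$, and at least $1-146\theta$ if $e$ is distinguished.
\item[(E2)] In Cases 1, 3 and 4, all apexes and all vertices except $v$ have $\eta\ge\theta/3$.
\item[(E3)] In a W-piece, $p_2(a_e)\ge\theta^5$ for $e\notin\{uc,ct\}$.
\end{itemize}
For (E2), note that every edge has an end with $\eta\ge\theta$, and that the distinguished edge has an end with $\eta\ge1/2$, by (N). For (E3), note that $e$ has an end outside $\{u,t,c\}$.

\medskip\noindent\emph{Step 4: the transfer to the frame.}
Put $\sigma=\min(1,h\theta/6)$ for a fenced frame and $\sigma=1$ for a free one. Apply the projective map
\[ (p_1,p_2,p_3)\mapsto(p_1,\sigma p_2,p_3)/\nu,\qquad \nu=p_1+\sigma p_2+p_3\le1, \]
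and then the affine map onto the frame that takes $u$ and $v$ to their given positions. Let $\varphi$ be the composition. It preserves segments and crossings. If the frame has area $A$, then $\varphi$ multiplies the area of a triangle $(x,y,z)$ by
\begin{equation}\label{eq:factor}
\frac{A\sigma}{\nu(x)\nu(y)\nu(z)}\ \ge\ A\sigma .
\end{equation}
The frame of the child at $e=xy$ is the image of $(x,y,a_e)$.

Suppose that $X$ is fenced. Every point $w$ in (E2) has $\sigma\le h\eta(w)/2$, so
\[ \ell(\varphi(w))\ \ge\ \bigl(h\eta(w)-\sigma p_2(w)\bigr)/\nu(w)\ \ge\ h\,\eta(w)^2 . \]
A child at an edge $e=vw$ \emph{inherits} the fence $\ell$, with $h'=h\min(\eta(w),\eta(a_e))^2$. The frames of all other children lie in the half-plane $\ell\ge0$. By induction, the fence is respected by the whole subtree.

In a W-piece, a child at an edge $cw$ with $w\notin\{u,t\}$ gets a \emph{new} fence at $c$. It is the affine function $\ell'$ given by
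\[ \ell'(\varphi(z))=\bigl(\theta^{-6}p_2(z)-1\bigr)/\nu(z). \]
By Lemma~\ref{lem:quad}(c) and (E3), we can take $h'=1/(2\theta)$. No child gets two fences, since $v$ and $c$ are nonadjacent in Cases 3 and 4. All other children are free. This completes the construction.

\medskip
The \emph{test triangles} of $X$ are the following. Their corners are vertices of the graph, since each apex becomes a vertex of the child.
\begin{enumerate}
\item[(i)] The corner triangles of $X$, including $(b,c,t)$ in a W-piece.
\item[(ii)] For each child, the triangles formed by its apex with the three edges or diagonals that bound its host.
\item[(iii)] In a W-piece, the triangles $(u,t,w)$, where $w\notin\{u,t,c\}$ is a vertex of $X$, an apex $a_e$ with $e\ne ct$, or a vertex in the subtree of a child with a new fence.
\end{enumerate}
In (iii), all $w\ne a_{uc}$ have $p_2\ge\theta^6$ in the reference triangle of $X$, whereas $a_{uc}$ has $p_2\le\varepsilon/6$ and $p_3\ge1/3$. Since $[uwt]=p_2(w)p_3(t)-\varepsilon p_3(w)$, we get
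\begin{equation}\label{eq:side}
[uwt]\ge\theta^6/4\quad(w\ne a_{uc}),\qquad [u\,a_{uc}\,t]\le-\varepsilon/6 .
\end{equation}

\begin{lemma}\label{lem:area}
For a suitable constant $\theta_0$, all test triangles have area at least $n^{-O(1)}$.
\end{lemma}

\begin{proof}
Let $\beta=6\cdot146$. Put $\psi=(1+1/h)^{-\beta}$ for a fenced frame and $\psi=1$ for a free one. Then $\sigma\ge\theta\psi/6$. Multiplying $h$ by $\gamma\le1$ multiplies $\psi$ by at least $\gamma^\beta$. Let $A,\psi$ belong to $X$ and $A',\psi'$ to its child at $e$. We claim that
\begin{align}
A'\psi'&\ge d_e^{K_0}A\psi &&\text{for every } e,\label{eq:light}\\
A'\psi'&\ge(1-K_0\theta)A\psi &&\text{if $e$ is distinguished},\label{eq:heavy}
\end{align}
where the constant $K_0\ge1$ does not depend on $\theta_0$.

Suppose that the child inherits the fence. Since $\nu(v)=\sigma$, the factor (\ref{eq:factor}) is at least $A$. By (E2), we have $h'\ge h\theta^2/9$. If $e$ is distinguished, then $h'\ge h(1-146\theta)^2$, by (N). So both inequalities follow from (E1).

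Otherwise $\psi'\ge(1+2\theta)^{-\beta}$. The factor (\ref{eq:factor}) is at least $A\theta\psi/6$, which gives (\ref{eq:light}). If $\sigma=1$, then the factor is $A$. If $\sigma<1$ and $e$ is distinguished, then one corner has $\nu\le\sigma+146\theta$, by (N). The factor is then at least
\[ \frac{A\sigma}{\sigma+146\theta}=\frac{A}{1+\beta/h}\ge A\psi . \]
This gives (\ref{eq:heavy}).

Now fix $\theta_0\le1/K_0$, and put $\kappa=(\theta_0/4)^{K_0}$ and $K=K_0+2\log_2(1/\kappa)$. The \emph{value} of a frame is $V=A$ if it is free and $V=\kappa A\psi$ if it is fenced. We show that
\begin{equation}\label{eq:value}
V'\ge(N_e/N)^K\,V .
\end{equation}
\begin{itemize}
\item If $e\ne e^*$, then $N_e\le N/2$, and (\ref{eq:light}) gives $V'\ge\kappa^2(N_e/N)^{K_0}V$.
\item If $e=e^*$ in Cases 1--3, then the child is fenced only if $X$ is. So (\ref{eq:heavy}) gives $V'\ge(1-\theta/\theta_0)V=(N_e/N)V$.
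\item If $e=e^*$ in Case 4, then $e$ is incident to neither $v$ nor $c$. So $X$ is fenced and the child is free, and (\ref{eq:light}) gives $V'\ge(N_e/N)^{K_0}V$.
\end{itemize}
Each of these bounds implies (\ref{eq:value}).

The factors in (\ref{eq:value}) telescope along the path from the root. Hence every frame has $A\psi\ge V=\Omega(n^{-K})$. All $d_e$ and $\theta$ are $\Omega(1/n)$. In the reference triangle, the test triangles have area at least $n^{-O(1)}$. For (i) this follows from Lemmas~\ref{lem:triangle} and~\ref{lem:quad}, and for (iii) from (\ref{eq:side}). For (ii) it holds because an apex has weight at least $\theta^{O(1)}$ on each corner of its host. Finally, $\varphi$ multiplies these areas by at least $A\theta\psi/6$. \qed
\end{proof}

\begin{lemma}\label{lem:signs}
Every placement of the vertices in which all test triangles keep their orientation is a tri-fan-crossing biplanar drawing. It is 1-planar if there is no W-piece.
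\end{lemma}

\begin{proof}
First ignore the long diagonals. By (i), each piece has a convex drawing in its outer triangle. By (ii), the outer triangle of each child lies in its host. So the only crossings are between the two diagonals of an inner quadrangle.

Consider the long diagonal $ut$ of a W-piece $Y$. It lies in the outer triangle of $Y$ and meets the triangle $(b,c,t)$ only in $t$. By (iii) and (\ref{eq:side}), it meets the outer triangle of the child at $uc$ only in $u$. All vertices of the subtree of $Y$ other than $u,t,c$ and those hanging at $uc$ and $ct$ lie strictly on one side of the line $ut$. So $ut$ passes through no vertex, and within the subtree of $Y$ it crosses only edges and diagonals at $c$. These belong to $Y$ or to pieces that carry a fence created at $Y$.

Color the long diagonals red. In each inner quadrangle color one diagonal red, choosing it so that it is incident neither to the vertex $c$ of its piece nor to a fenced vertex $v$ of its piece. This is possible, since $v$ and $c$ share no inner face in Cases 3 and 4. Color everything else black. A long diagonal is not incident to the fenced vertex of its own piece either. Hence long diagonals cross only black edges, and the drawing is biplanar.

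Any other edge or diagonal is crossed by at most one long diagonal. To see this, consider the topmost piece containing it. The candidates are the long diagonal of this piece and that of the creator of its fence. Both can occur only if the ends are $c$ and $v$, but $bc$ is not crossed by the long diagonal of its own piece. Thus only long diagonals have more than two crossings, and each of them is crossed by edges with a common vertex. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Every 1-planar graph has a tri-fan-crossing straight-line biplanar drawing on a grid of size $n^{O(1)}\times n^{O(1)}$. It can be computed in linear time from a 1-planar drawing.
\end{theorem}

\begin{proof}
Draw the piece tree of Lemma~\ref{lem:tree} by Steps 1--4. The drawing has constant diameter, so moving each vertex by at most $\delta\le1$ changes the area of a triangle by $O(\delta)$. By Lemma~\ref{lem:area}, rounding to a grid of mesh $n^{-O(1)}$ preserves the orientation of all test triangles. Apply Lemma~\ref{lem:signs} and delete everything that does not belong to $G$.

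The numbers $N_e$ are computed bottom-up. Each piece needs a constant number of graph traversals and Schnyder woods, and $O(1)$ arithmetic operations per vertex. The test triangles need not be evaluated. \qed
\end{proof}

A straight-line 1-planar drawing yields no W-piece, by Lemma~\ref{lem:tree}. So we obtain:

\begin{corollary}\label{cor:geometric}
Every graph that has a straight-line 1-planar drawing has one on a grid of polynomial size.
\end{corollary}

For a single piece, no rounding is needed.

\begin{theorem}\label{thm:tri}
Every triconnected 1-planar graph has a tri-fan-crossing straight-line biplanar drawing on a grid of size $O(n)\times O(n)$. It can be computed in linear time from a 1-planar drawing.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tree}, it suffices to draw one piece with its diagonals. If it has a triangular face, apply Lemma~\ref{lem:schnyder} with equal weights and no margins; this case is known \cite{abk}. Otherwise choose an outer face $(u,b,t,c)$ and form $I$ and $J$ as before. Let $L$ be a sufficiently large constant multiple of $3n$.

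Draw $J$ by Lemma~\ref{lem:schnyder}, scaled so that each of its $m$ inner faces has weight $1$ and each margin is $4L$. Use $(p_1,p_2)$ as Cartesian coordinates. The inner vertices are at grid points $(4L,4L)+O(n)$. Put
\[ u=(12L+m,0),\qquad b=(0,12L+m),\qquad c=(0,0),\qquad t=(1,L). \]
Both $c$ and $t$ are admissible positions of $\hat c$. Place each inner vertex $w$ of $I$ at
\[ \bigl(L/3+|R_s(w)|\bigr)(4,4)+\bigl(L/3+|R_t(w)|\bigr)(0,1), \]
where $R_s$ and $R_t$ are the regions opposite to $s$ and $t$ in a Schnyder wood of $I$. This is a drawing as in Lemma~\ref{lem:schnyder} for the reference triangle $(4L,4L)$, $(0,L)$, $(0,0)$, with margins $1/3-O(n/L)$. So $s,t,c$ are admissible.

The areas (\ref{eq:split}) are positive as well. Indeed, $[ftc]>0$ unless $f=b$. In that case $\lambda_sA$ is of order $L^2$ in grid units, whereas $|[btc]|=O(L)$. So the drawing with the edge $bc$ is convex. The line $ut$ separates $c$ from all other vertices except $u$ and $t$. Hence $ut$ crosses only edges and diagonals at $c$, and we color as in Lemma~\ref{lem:signs}. \qed
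\end{proof}

\section{A Lower Bound for Straight-line 1-Planar Drawings}\label{sect:lower}

The area in Corollary~\ref{cor:geometric} cannot be made quadratic, whichever embedding is chosen.

\begin{theorem}\label{thm:lower}
For infinitely many $n$ there is an $n$-vertex graph that has straight-line 1-planar grid drawings, all of which have area $\Omega(n^3)$.
\end{theorem}

\begin{proof}
Let $H$ be the piece with nine vertices, the triangles $(A,B,C)$ and $(y,w,w')$, and the quadrangles
\begin{gather*}
(x,y,w,z),\quad(x,y,w',z'),\quad(A,z,x,z'),\\
(A,z,w,B),\quad(A,z',w',C),\quad(B,w,w',C).
\end{gather*}
Take copies $H_1,\dots,H_k$ with all their diagonals, and identify the edge $BC$ of $H_{i+1}$ with the edge $xy$ of $H_i$. To fix the embedding we use the standard device of joining the ends of each edge, but not of the diagonals, by a large constant number of paths of length two. The graph has $\Theta(k)$ vertices. It has a straight-line 1-planar drawing: use a convex drawing of each copy, place it in a host of the preceding copy, and keep the paths close to their edges.

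Consider any straight-line 1-planar grid drawing, and fix $i$. Every edge crosses at most one path. So we can greedily select one path for each edge of $H_i$, such that the selected paths cross neither each other nor any edge or diagonal of $H_i$ and $H_{i+1}$. They form a plane subdivision of $H$, whose faces are those of $H$ by triconnectivity. Both diagonals of a quadrangle lie in its face. So they cross each other and nothing else, and they cut the face into four sectors. Each edge of $H_i$ lies in a sector or a triangular face next to its path. Hence the edges of $H_i$ form a plane drawing in which all quadrangles are bounded and strictly convex. Its outer face is a triangle.

The two sectors at an edge between two quadrangles have the same union as the two possible hosts of this edge. The graph $H_{i+1}-\{B,C\}$ is connected and adjacent to both ends of the edge $xy$ of $H_i$, so it lies in this union for $xy$. Therefore $B$ and $C$ are on the outer face of $H_{i+1}$. This face must be $\Delta_{i+1}=(A,B,C)$, and it lies in a host of $xy$. Similarly, a host of $zw$ contains the middle vertex of the path selected for $zw$. This host contains a nondegenerate grid triangle and has area at least $1/2$.

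Let $2\le i<k$, let $S_i$ be the area of $\Delta_i$, and write $S_{i+1}=(1-\delta)S_i$. Suppose that $\delta<1/4$, and take $\Delta_i$ as the reference triangle. By symmetry, $\Delta_{i+1}$ lies in $(x,y,o)$, where $o$ is the crossing point of $xw$ and $yz$. By (N), we can number the corners so that $p_1(x),p_2(y),p_3(o)\ge1-\delta$. Then also $p_3(z),p_3(w)\ge1-\delta$.

Each inner vertex of $H_i$ is in the interior of the convex hull of its neighbors, so it has a neighbor with larger $p_j$ for each $j$. Increasing $p_1$ from $x$ must lead to $z'$, and increasing $p_2$ from $y$ must lead to $w'$. The next steps must lead to $A$ and $C$, respectively. Hence $A,C,B$ are the corners $1,2,3$.

The vertex $z$ lies in the triangle $D=(A,x,w)$ of its neighbors, which has area at most $\delta S_i$. The third corners of the two hosts of $zw$ are $o$ and the crossing point of $Aw$ and $zB$. So both hosts lie in the part $p_3\ge1-\delta$ of $D$. This part is contained in the copy of $D$ scaled by $2\delta$ about $w$. It follows that $4\delta^3S_i\ge1/2$.

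Thus $\delta\ge S_i^{-1/3}/6$. This also holds if $\delta\ge1/4$, because $S_i\ge1/2$. Consequently,
\[ S_i^{1/3}-S_{i+1}^{1/3}\ \ge\ \delta S_i^{1/3}/3\ \ge\ 1/18 , \]
and summation gives $S_2\ge((k-2)/18)^3$. \qed
\end{proof}

\section{Conclusion}

Polynomial area suffices for straight-line biplanar drawings of 1-planar graphs, and for straight-line 1-planar drawings whenever they exist. We leave two problems open.

(1) Does every 1-planar graph have a straight-line biplanar drawing of quadratic area? We have proved this only for triconnected graphs. Theorem~\ref{thm:lower} does not exclude it, since biplanar drawings need not be 1-planar.

(2) What is the best exponent for the area in Corollary~\ref{cor:geometric}? By Theorem~\ref{thm:lower}, it is at least three.

\end{document}
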